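\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\gep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,\,#2\rangle}

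\title[A short proof of the CLT for diffusions on random graphs]
{A short proof of the Central Limit Theorem for diffusions on
Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting diffusions, random graphs, fluctuations,
continuous mapping theorem}
\subjclass[2020]{60F17, 60H15, 60K37, 82C20}

\begin{document}

\begin{abstract}
We give a short proof of the Central Limit Theorem of Coppini, Lu\c{c}on
and Poquet for diffusions coupled through an Erd\H{o}s--R\'enyi graph, with
initial conditions that may depend on the graph. The fluctuations are a
continuous function of the initial condition, the empirical measure, a
martingale and an error term. The error is bounded by the Cauchy--Schwarz
inequality, so that no Grothendieck inequality is needed. The proof covers
the quenched and annealed statements, and relaxes the condition
$np_n^4\to\infty$ to $np_n^2\to\infty$. It also gives the fluctuations of
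local empirical measures when $np_n^3\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $n\geq2$. Consider a directed Erd\H{o}s--R\'enyi graph with
adjacency matrix $\xi=(\xi_{ij})_{i,j\leq n}$: the $n^2$ entries are
independent, and equal $1$ with probability $p_n\in(0,1]$ and $0$ otherwise.
Each vertex carries a diffusion on $\bbT=\bbR/2\pi\bbZ$, and these are
coupled by
\begin{equation}\label{eq:system}
\dd\theta^i_t=\frac1{np_n}\sum_{j=1}^n\xi_{ij}\,
\Gamma(\theta^i_t,\theta^j_t)\dd t+\dd B^i_t,
\qquad 0\leq t\leq T,\quad 1\leq i\leq n.
\end{equation}
Here $\Gamma:\bbT^2\to\bbR$, the $B^i$ are independent standard Brownian
motions, and the dependence of $\xi$ and $\theta^i$ on $n$ is left implicit.
We write $\bP$ for the law of the Brownian motions, $\bbP_g$ for that of the
sequence of graphs, and $\bbP$ for the joint law of the graphs and the
initial conditions.

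The empirical measure $\mu^n_t=\frac1n\sum_i\delta_{\theta^i_t}$ is to be
compared with the weakly continuous path of probability measures that solves
\begin{equation}\label{eq:FP}
\partial_t\mu_t=\tfrac12\partial_\theta^2\mu_t
-\partial_\theta\big[(\Gamma*\mu_t)\mu_t\big],
\qquad
(\Gamma*\nu)(\theta):=\pair{\nu}{\Gamma(\theta,\cdot)},
\end{equation}
from a given deterministic $\mu_0$, see \cite{Sznitman}. The graph differs
from the complete one through the centred matrix
\[
A_{ij}:=\frac{\xi_{ij}-p_n}{np_n}.
\]

\subsection{Aim of this work}
Coppini, Lu\c{c}on and Poquet \cite{CLP} found the joint limit of
\begin{equation}\label{eq:fields}
\eta^n_t:=\sqrt n\,(\mu^n_t-\mu_t),\qquad
\hat\eta^n_t:=\frac1{\sqrt n}\sum_{i,j=1}^nA_{ij}\,
\delta_{(\theta^i_t,\theta^j_t)}
\end{equation}
when $np_n^4\to\infty$. The second field records the correlation between
the edges and the positions. It can survive in the limit when the initial
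condition depends on the graph, and it then acts on the limit of $\eta^n$.
Our aim is an elementary proof of this theorem. We obtain it under weaker
hypotheses, and then apply the same argument to the local empirical measures
studied in \cite{CLP}.

\subsection{Strategy of proof}
There are two observations. The first concerns the graph. It\^o's formula
gives a closed system for $(\eta^n,\hat\eta^n)$ up to an error, whose main
part is a triple sum, quadratic in $A$. In \cite{CLP} this sum is controlled
by a multilinear Grothendieck inequality. However, on a Fourier mode it is
just $\sqrt n$ times a normalised scalar product of two vectors, each
obtained by applying $A$ or $A^\top$ to bounded vectors. Both have
normalised length $O((np_n)^{-1/2})$, whatever the positions of the
particles. By Cauchy--Schwarz, the sum is $O(1/(\sqrt n\,p_n))$.

The second observation concerns the passage to the limit. Once $\mu^n$ is
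regarded as a coefficient, the system is linear and can be solved path by
path. The solution is continuous in the data, and bounded uniformly over all
paths of probability measures $\mu^n$. The bound gives $\mu^n\to\mu$, and
the continuity then gives the theorem. This one deterministic lemma replaces
the law of large numbers, the moment estimates, the Aldous criterion, the
identification of limit points and the uniqueness argument of \cite{CLP}.
Tightness is checked for the martingale only.

\subsection{Notation}
For $k\in\bbZ^d$ let $e_k(\theta)=e^{\ii k\cdot\theta}$. The Sobolev space
$H^{-q}(\bbT^d)$ consists of the real distributions $\rho$ with
\[
\norm{\rho}_{-q}^2:=\sum_{k\in\bbZ^d}(1+|k|^2)^{-q}|\pair{\rho}{e_k}|^2
<\infty,
\]
and $\cH^{-q}:=H^{-q}(\bbT)\times H^{-q}(\bbT^2)$. We abbreviate
$\cC([0,T],E)$ to $\cC(E)$, and put
$\norm{X}_{T,-q}=\sup_{t\leq T}\norm{X_t}_{-q}$. For $q>d/2$, probability
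measures form a bounded subset of $H^{-q}(\bbT^d)$, and weakly continuous
paths of them belong to $\cC(H^{-q})$ by dominated convergence. Equations
between distributions are understood by testing against every $e_k$.

For $u\in\bbC^n$ let $|u|_2^2=\frac1n\sum_i|u_i|^2$ and
$|u|_\infty=\max_i|u_i|$. The graph will be measured by
\begin{equation}\label{eq:eps}
\gep_n:=\sup_{|u|_\infty\leq1}\max\big(|Au|_2,\,|A^\top u|_2\big).
\end{equation}
Constants $C$ depend only on $\Gamma$, $T$ and the Sobolev indices.

\section{Hypotheses and main results}

\subsection{General hypotheses}
We fix an index $r>4$ and write $X^n=(\eta^n,\hat\eta^n)$.

\begin{assumption}\label{ass:general}
The function $\Gamma$ is smooth. The Brownian motions are independent of the
pair formed by the graph and the initial condition.
\end{assumption}

\begin{assumption}[Initial fluctuations]\label{ass:init}
$X^n_0$ converges in law in $\cH^{-r}$ to some $X_0=(\eta_0,\hat\eta_0)$, in
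one of the following senses:
\begin{itemize}
\item \emph{quenched}: conditionally on the graphs, for $\bbP_g$-almost
every sequence of graphs;
\item \emph{annealed}: under $\bbP$.
\end{itemize}
\end{assumption}

\subsection{Global fluctuations}
Let $\Theta f(\theta_1,\theta_2)=\Gamma(\theta_1,\theta_2)f'(\theta_1)$,
with adjoint $\Theta^*$. For distributions $\nu,\rho$ on $\bbT$ and
$\hat\rho$ on $\bbT^2$, set
\begin{align*}
Q(\nu,\rho)&:=-\partial_\theta\big[(\Gamma*\nu)\rho\big],\\
Q(\nu,\hat\rho)&:=-\partial_{\theta_1}\big[(\Gamma*\nu)(\theta_1)\hat\rho\big]
-\partial_{\theta_2}\big[(\Gamma*\nu)(\theta_2)\hat\rho\big].
\end{align*}
Thus \eqref{eq:FP} reads
$\partial_t\mu=\frac12\Delta\mu+Q(\mu,\mu)$, and the operators of \cite{CLP}
are
\[
\cL^{(1),*}_{\nu}\rho=\tfrac12\Delta\rho+Q(\nu,\rho)+Q(\rho,\nu),\qquad
\cL^{(2),*}_{\nu}\hat\rho=\tfrac12\Delta\hat\rho+Q(\nu,\hat\rho).
\]

\begin{theorem}[Global fluctuations]\label{th:global}
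Let Assumptions~\ref{ass:general} and~\ref{ass:init} hold, and let
$np_n^2\to\infty$. Then $(\eta^n,\hat\eta^n)$ converges in law in
$\cC(\cH^{-r})$ to the solution of
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
\eta_t&=\eta_0+\int_0^t\cL^{(1),*}_{\mu_s}\eta_s\dd s
+\int_0^t\Theta^*\hat\eta_s\dd s+W_t,\\
\hat\eta_t&=\hat\eta_0+\int_0^t\cL^{(2),*}_{\mu_s}\hat\eta_s\dd s.
\end{aligned}
\right.
\end{equation}
This solution is pathwise unique in $\cC(\cH^{-r'})$ for every $r'\geq r$.
The process $W$ is centred Gaussian, is independent of
$(\eta_0,\hat\eta_0)$, has paths in $\cC(H^{-q}(\bbT))$ for every $q>3/2$,
and satisfies
\begin{equation}\label{eq:cov}
\bE\big[W_s(f)W_t(g)\big]=\int_0^{s\wedge t}\pair{\mu_u}{f'g'}\dd u.
\end{equation}
In the quenched case the convergence holds for $\bbP_g$-almost every
sequence of graphs. In the annealed case it holds under $\bbP\otimes\bP$.
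\end{theorem}

The main theorem of \cite[Theorem~2.7]{CLP} follows by taking $r=r_1>5$ and
$r'=r_2=r_1+2$ in its notation. That theorem also assumes
$np_n^4\to\infty$, moment bounds on $X^n_0$ in a stronger norm, and almost
sure convergence of $\mu^n_0$. None of these is used here. If
$\hat\eta_0=0$, then $\hat\eta\equiv0$ and \eqref{eq:limit} reduces to the
mean-field equation of \cite{FM}, which is \cite[Theorem~2.8]{CLP}.

\subsection{Local fluctuations}
For the vertices $l=1,2$, define
\[
\zeta^{n,l}_t:=\sqrt{np_n}\Big(\frac1{np_n}\sum_i\xi_{li}
\delta_{\theta^i_t}-\mu_t\Big),\qquad
D^{n,l}:=\frac{\sum_i\xi_{li}-np_n}{\sqrt{np_n}},
\]
and put $\zeta^{n,0}=\eta^n$, $D^{n,0}=0$. For $p\in[0,1]$ let
\[
G=(G_{lm})_{0\leq l,m\leq2}:=
\begin{pmatrix}1&\sqrt p&\sqrt p\\ \sqrt p&1&p\\ \sqrt p&p&1\end{pmatrix}.
\]
Let $(\zeta^l)_{l=0,1,2}$ be the solution of
\begin{equation}\label{eq:locallimit}
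\zeta^l_t=\zeta^l_0+\int_0^t\Big(\tfrac12\Delta\zeta^l_s
+Q(\mu_s,\zeta^l_s)+G_{0l}\,Q(\zeta^0_s,\mu_s)\Big)\dd s+W^l_t.
\end{equation}
Here $(\zeta^l_0)_l$ and $(W^l)_l$ are independent centred Gaussian
families. The covariance of $\zeta^l_0(f)$ and $\zeta^m_0(g)$ is
$G_{lm}\mathrm{Cov}_{\mu_0}(f,g)$, and that of $W^l_s(f)$ and $W^m_t(g)$ is
$G_{lm}$ times \eqref{eq:cov}.

\begin{theorem}[Local fluctuations]\label{th:local}
Let Assumption~\ref{ass:general} hold, and let the $\theta^i_0$ be i.i.d.\
with law $\mu_0$ and independent of the graph. If $np_n^3\to\infty$ and
$p_n\to p$, the following convergences in law hold in
$\cC(H^{-r}(\bbT)^3)$.
\begin{enumerate}
\item For $\bbP_g$-almost every sequence of graphs,
$(\zeta^{n,l}-D^{n,l}\mu)_l$ converges to $(\zeta^l)_l$.
\item Under $\bbP\otimes\bP$, $(\zeta^{n,l})_l$ converges to
$(\zeta^l+D^l\mu)_l$, where $D^0=0$ and $D^1,D^2$ have law
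$\mathcal N(0,1-p)$ and are independent of each other and of $(\zeta^l)_l$.
\end{enumerate}
\end{theorem}

By \eqref{eq:FP}, the limit in (2) also solves \eqref{eq:locallimit}, with
$\zeta_0^l+D^l\mu_0$ as initial condition. It is the limit obtained in
\cite[Theorem~2.9]{CLP} when $np_n^5\to\infty$. That statement is phrased
as a quenched one, but for $p<1$ it has to be read as annealed, or recentred
as in (1). Indeed $\pair{\zeta^{n,l}_t}{1}=D^{n,l}$ is a function of the
graph, whereas the mass of the limit has variance $1-p$.

\subsection{A look at the literature}
Laws of large numbers for \eqref{eq:system} are proved in
\cite{DGL,CDG,OR}, among other works, and a Central Limit Theorem for dense
graphs in \cite{BBW}. The field $\hat\eta^n$, the system \eqref{eq:limit}
and the idea of applying It\^o's formula to $\hat\eta^n$ all come from
\cite{CLP}, which builds on the Hilbertian method of \cite{FM}. Mild
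formulations and an operator norm bound on $A$ also appear in \cite{CLP}, as
tools for moment and concentration estimates.

The closest later work that we know is by Shkolnikov and Yeung \cite{SY}.
They obtain the mean-field fluctuations on $\bbR^d$ for a class of
interaction matrices with unit row sums. This class includes
Erd\H{o}s--R\'enyi graphs normalised by their degrees when
$np_n^2\to\infty$, so in that setting the threshold is theirs. Their initial
conditions are i.i.d.\ and satisfy a transport inequality, so their theorem
does not include \eqref{eq:limit} with $\hat\eta_0\neq0$. Their proof
proceeds by tightness, identification and uniqueness, and relies on sharp
entropy estimates for propagation of chaos. We do not treat $\bbR^d$, and we
do not address whether $np_n^2\to\infty$ is necessary.

The individual tools below are known. A Fourier expansion of the kernel is
used to separate the graph from the positions in \cite{OR,BCN}, at the level
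of the law of large numbers. Lemma~\ref{lem:graph} is a weak and easy form
of spectral estimates such as those of \cite{FO}. Proving a diffusion limit
through the continuity of an integral equation is classical in finite
dimension, see \cite[Chapter~11]{EK} and \cite{PTW}. The latter also deduces
the law of large numbers from the boundedness in probability of the
fluctuations. A different pathwise approach to mean-field fluctuations goes
back to Tanaka \cite{Tanaka}, see also \cite{CDFM}. Lemma~\ref{lem:noise} is
the usual martingale Central Limit Theorem, with its usual proof.

\subsection{Organisation of the paper}
Theorem~\ref{th:global} is proved in Sections~\ref{sec:graph}
and~\ref{sec:global}, using an elementary bound recalled in
Appendix~\ref{app}. Section~\ref{sec:local} is needed only for
Theorem~\ref{th:local}. References to numbered statements of \cite{CLP} are
to its arXiv version of June 2022.

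\section{Semimartingale representation and concentration estimate}
\label{sec:graph}

\subsection{Characterisation of the processes}
For $\nu\in\cC(H^{-r}(\bbT))$, define the linear operators
\begin{equation}\label{eq:B}
\cB_t[\nu](\rho,\hat\rho):=
\big(Q(\nu_t,\rho)+Q(\rho,\mu_t)+\Theta^*\hat\rho,\ Q(\nu_t,\hat\rho)\big).
\end{equation}
The system \eqref{eq:limit} is the equation
$\dd X=(\frac12\Delta+\cB[\mu])X\dd t+\dd(W,0)$. The particle system
satisfies almost the same one.

\begin{proposition}\label{prop:ito}
For every graph and every initial condition, $\bP$-almost surely,
$X^n\in\cC(\cH^{-r})$ and
\begin{equation}\label{eq:ito}
X^n_t=X^n_0+\int_0^t\big(\tfrac12\Delta+\cB_s[\mu^n]\big)X^n_s\dd s
+(W^n_t,Z^n_t),
\end{equation}
where
\[
W^n_t(f):=\frac1{\sqrt n}\sum_i\int_0^tf'(\theta^i_s)\dd B^i_s,
\]
and where $Z^n\in\cC(H^{1-r}(\bbT^2))$ satisfies
\begin{equation}\label{eq:Zbound}
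\bE\norm{Z^n}_{T,1-r}^2\leq
C\Big(n\gep_n^4+\gep_n^2+\frac1{np_n^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The path $X^n$ is continuous because it is a finite linear combination of
weakly continuous paths of probability measures. Write \eqref{eq:system} as
\[
\dd\theta^i_t=(\Gamma*\mu^n_t)(\theta^i_t)\dd t+h^i_t\dd t+\dd B^i_t,
\qquad h^i_t:=\sum_jA_{ij}\Gamma(\theta^i_t,\theta^j_t).
\]
Since
$n^{-1/2}\sum_if'(\theta^i_t)h^i_t=\pair{\hat\eta^n_t}{\Theta f}$,
It\^o's formula for $f(\theta^i_t)$ gives
\[
\sqrt n\dd\mu^n=\sqrt n\big(\tfrac12\Delta\mu^n+Q(\mu^n,\mu^n)\big)\dd t
+\Theta^*\hat\eta^n\dd t+\dd W^n.
\]
Subtract $\sqrt n$ times \eqref{eq:FP}. By bilinearity,
\[
\sqrt n\big(Q(\mu^n,\mu^n)-Q(\mu,\mu)\big)=Q(\mu^n,\eta^n)+Q(\eta^n,\mu),
\]
and we get the first component of \eqref{eq:ito}. Next apply It\^o's formula
to $g(\theta^i_t,\theta^j_t)$, multiply by $n^{-1/2}A_{ij}$ and sum over
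$i,j$. We get the second component, with
\begin{equation}\label{eq:Z}
Z^n_t(g)=\frac1{\sqrt n}\sum_i\int_0^tv^i_s(g)\,\big(h^i_s\dd s+\dd B^i_s\big)
+\frac1{\sqrt n}\sum_iA_{ii}\int_0^t
\partial_1\partial_2g(\theta^i_s,\theta^i_s)\dd s,
\end{equation}
where
\[
v^i_s(g):=\sum_jA_{ij}\,\partial_1g(\theta^i_s,\theta^j_s)
+\sum_jA_{ji}\,\partial_2g(\theta^j_s,\theta^i_s).
\]
The last term of \eqref{eq:Z} is the cross variation that appears for $i=j$.

To estimate $Z^n$, fix a time and let $u^a=(e_a(\theta^i))_{i\leq n}$, so
that $|u^a|_\infty=1$. Expand $\Gamma=\sum_{a,b}\gamma_{ab}\,e_{(a,b)}$,
where $\sum|\gamma_{ab}|<\infty$. For $k=(a,b)$,
\[
v^i(e_k)=\ii a\,u^a_i\,(Au^b)_i+\ii b\,u^b_i\,(A^\top u^a)_i,
\qquad
h^i=\sum_{a,b}\gamma_{ab}\,u^a_i\,(Au^b)_i.
\]
By \eqref{eq:eps}, for all positions of the particles,
\[
|v(e_k)|_2\leq2|k|\,\gep_n,\qquad |h|_2\leq C\gep_n.
\]
We can now bound the three terms of $Z^n(e_k)$. By Cauchy--Schwarz,
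\[
\Big|\frac1{\sqrt n}\sum_iv^i(e_k)\,h^i\Big|
\leq\sqrt n\,|v(e_k)|_2\,|h|_2\leq C|k|\sqrt n\,\gep_n^2.
\]
By Doob's inequality, the supremum of the stochastic integral has second
moment at most $4\int_0^T\bE|v_s(e_k)|_2^2\dd s\leq C|k|^2\gep_n^2$. As
$|A_{ii}|\leq1/(np_n)$, the last term is at most $T|k|^2/(\sqrt n\,p_n)$.
Hence
\[
\bE\sup_{t\leq T}|Z^n_t(e_k)|^2\leq
C(1+|k|^2)^2\Big(n\gep_n^4+\gep_n^2+\frac1{np_n^2}\Big).
\]
Multiply by $(1+|k|^2)^{1-r}$ and sum over $k\in\bbZ^2$. The series
converges since $r>4$. This proves \eqref{eq:Zbound}. It also shows that,
almost surely, the Fourier series of $Z^n_t$ converges in $H^{1-r}$
uniformly in $t$, so $Z^n$ is continuous.
\end{proof}

\subsection{Concentration estimate}
We use Bernstein's inequality \cite[Chapter~2]{BLM}: a sum $Y$ of
independent centred variables bounded by $c$, with
$\mathrm{Var}\,Y\leq V$, satisfies
\begin{equation}\label{eq:bernstein}
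\bbP(|Y|\geq t)\leq2\exp\Big(-\frac{t^2}{2V+2ct/3}\Big).
\end{equation}

\begin{lemma}\label{lem:graph}
If $np_n/\log n\to\infty$, then $\bbP_g$-almost surely
$\gep_n^2\leq32/(np_n)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $d=np_n$. For $\sigma\in\{\pm1\}^n$ put
\[
Y_i(\sigma)=\sum_j(\xi_{ij}-p_n)\sigma_j=d\,(A\sigma)_i,\qquad
\tilde Y_i(\sigma)=\min(|Y_i(\sigma)|,3d).
\]
By \eqref{eq:bernstein} with $c=1$ and $V=d$, we have
$\bbP(\tilde Y_i(\sigma)\geq t)\leq2e^{-t^2/(4d)}$ for $t\leq3d$, and
therefore for all $t\geq 0$. Thus
$\bbE e^{\tilde Y_i(\sigma)^2/(8d)}\leq1+\int_1^\infty2x^{-2}\dd x=3$. The
rows of $\xi$ are independent, so
\[
\bbP\Big(\max_\sigma\sum_i\tilde Y_i(\sigma)^2\geq16nd\Big)
\leq2^n\,3^n\,e^{-2n}.
\]
Also, the probability that some row of $\xi$ has sum larger than $2d$ is at
most $2ne^{-d/4}$. Both bounds are summable in $n$, so almost surely neither
event occurs for large $n$. Then $|Y_i(\sigma)|\leq3d$, the truncation has
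no effect, and $|A\sigma|_2^2\leq16/d$ for every $\sigma$. By convexity this
extends to $[-1,1]^n$. Separating real and imaginary parts gives
$|Au|_2^2\leq32/d$ whenever $|u|_\infty\leq1$. Finally, $A^\top$ has the
same law as $A$.
\end{proof}

Consequently, if $np_n^2\to\infty$, then $\bbP_g$-almost surely, for large
$n$ and for every initial condition,
\begin{equation}\label{eq:Zsmall}
\bE\norm{Z^n}_{T,1-r}^2\leq\frac{C}{np_n^2}\longrightarrow0.
\end{equation}

\section{Proofs concerning the global fluctuations}\label{sec:global}

In the annealed case let $\sP=\bbP\otimes\bP$. In the quenched case, fix a
sequence of graphs for which \eqref{eq:Zsmall} and the convergence in
Assumption~\ref{ass:init} hold, and let $\sP$ be the law of the initial
conditions and the Brownian motions given these graphs. In both cases the
$B^i$ are independent under $\sP$ of the graph and the initial condition,
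$X^n_0\to X_0$ in law, and $Z^n\to0$ in probability. We can therefore treat
the two cases together.

\subsection{The linear equation}
In the next lemma $q$ is any real number, and $\cH^{-q}$ may be any finite
product of spaces $H^{-q}(\bbT^d)$. Let $\mathfrak B_q$ be the space of
norm-continuous paths $(\cB_t)_{t\leq T}$ of bounded operators from
$\cH^{-q}$ to $\cH^{-q-1}$, with the supremum norm.

\begin{lemma}\label{lem:linear}
For $\cB\in\mathfrak B_q$, $x\in\cH^{-q}$ and $N\in\cC(\cH^{1-q})$, the
equation
\begin{equation}\label{eq:linear}
X_t=x+\int_0^t\big(\tfrac12\Delta+\cB_s\big)X_s\dd s+N_t
\end{equation}
has a unique solution $X=\Phi(\cB,x,N)$ in $\cC(\cH^{-q})$. The map $\Phi$
is continuous, and for every $K$ there is $C_K$ such that
\begin{equation}\label{eq:apriori}
\norm{\Phi(\cB,x,N)}_{T,-q}\leq C_K\big(\norm{x}_{-q}+\norm{N}_{T,1-q}\big)
\qquad\text{if }\norm{\cB}\leq K.
\end{equation}
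\end{lemma}

\begin{proof}
Let $S_t=e^{t\Delta/2}$ and $(JF)_t=\int_0^tS_sF_{t-s}\dd s$. Variation of
constants, applied to each Fourier coefficient of $X-N$, shows that
\eqref{eq:linear} is equivalent to
\[
X=Y+J\cB X,\qquad Y:=Sx+N+\tfrac12J\Delta N.
\]
For $t\leq T$ we have $(1+|k|^2)^{1/2}e^{-t|k|^2/2}\leq Ct^{-1/2}$, so $S_t$
maps $\cH^{-q-1}$ to $\cH^{-q}$ with norm at most $Ct^{-1/2}$. Hence $J$
maps $\cC(\cH^{-q-1})$ to $\cC(\cH^{-q})$. If both spaces carry the
equivalent norms $\sup_te^{-\lambda t}\norm{\cdot}$, then
\[
\norm{J}\leq C\int_0^\infty e^{-\lambda s}s^{-1/2}\dd s
=C\sqrt{\pi/\lambda}.
\]
In particular $(x,N)\mapsto Y$ is a bounded linear map. Given $K$, choose
$\lambda$ so that $\norm{J\cB}\leq\frac12$ whenever $\norm{\cB}\leq K$. The
unique solution is then $X=\sum_{j\geq0}(J\cB)^jY$, and \eqref{eq:apriori}
follows. Each term of this series is continuous in $(\cB,x,N)$, and the
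series converges uniformly on bounded sets.
\end{proof}

\subsection{Identification of the noise}

\begin{lemma}\label{lem:noise}
Let $q>3/2$.
\begin{enumerate}
\item The sequence $(W^n)$ is tight in $\cC(H^{-q}(\bbT))$.
\item If $\mu^n\to\mu$ in probability in $\cC(H^{-r}(\bbT))$, then
$(X^n_0,W^n)$ converges in law in $\cH^{-r}\times\cC(H^{-q}(\bbT))$ to
$(X_0,W)$, where $W$ is centred Gaussian with covariance \eqref{eq:cov} and
is independent of $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth real $f$ and $g$, the martingales $W^n(f)$ and $W^n(g)$ have
bracket $\int_0^t\pair{\mu^n_s}{f'g'}\dd s$. The Doob and
Burkholder--Davis--Gundy inequalities give, for $a\in\bbZ$,
\[
\sE\sup_{t\leq T}|W^n_t(e_a)|^2\leq Ca^2,\qquad
\sE|W^n_t(e_a)-W^n_s(e_a)|^4\leq Ca^4|t-s|^2.
\]
By the first bound, and since $\sum_aa^2(1+a^2)^{-q}<\infty$, the partial
Fourier sums of $W^n$ converge to $W^n$ in
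$L^2(\sP;\cC(H^{-q}))$, uniformly in $n$. By the second bound and
Kolmogorov's criterion, each partial sum is tight. This proves (1).

For (2), fix times $t_1,\dots,t_J$ and smooth real $f_1,\dots,f_J$, and put
$M_t=\sum_jW^n_{t\wedge t_j}(f_j)$. The bracket $\langle M\rangle_T$ is
bounded by a deterministic constant independent of $n$, and converges in
probability to
\[
\Sigma:=\sum_{j,j'}\int_0^{t_j\wedge t_{j'}}
\pair{\mu_s}{f_j'f_{j'}'}\dd s.
\]
The process $\exp(\ii M+\frac12\langle M\rangle)$ is a bounded martingale
starting from $1$. So, for $F$ bounded and continuous on $\cH^{-r}$,
\[
\sE\big[F(X^n_0)\,e^{\ii M_T+\langle M\rangle_T/2}\big]=\sE F(X^n_0).
\]
By bounded convergence,
$\sE[F(X^n_0)e^{\ii M_T}]\to e^{-\Sigma/2}\,\sE F(X_0)$. Every limit point
of the tight sequence $(X^n_0,W^n)$ therefore has the stated law.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th:global}]
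By Lemma~\ref{lem:sobolev}, $\nu\mapsto\cB[\nu]$ is a continuous affine map
from $\cC(H^{-r}(\bbT))$ to $\mathfrak B_r$. Since the $\mu^n_t$ are
probability measures, $\norm{\cB[\mu^n]}\leq K$ for a deterministic $K$
independent of $n$. By Proposition~\ref{prop:ito} and
Lemma~\ref{lem:linear},
\begin{equation}\label{eq:representation}
X^n=\Phi\big(\cB[\mu^n],\,X^n_0,\,(W^n,Z^n)\big).
\end{equation}
The sequence $X^n_0$ is tight in $\cH^{-r}$. The sequence $(W^n,Z^n)$ is
tight in $\cC(\cH^{1-r})$, by Lemma~\ref{lem:noise}(1) and because
$Z^n\to0$. By \eqref{eq:apriori}, $\norm{X^n}_{T,-r}$ is bounded in
probability. Hence
\[
\norm{\mu^n-\mu}_{T,-r}\leq n^{-1/2}\norm{X^n}_{T,-r}\longrightarrow0
\qquad\text{in probability}.
\]
Lemma~\ref{lem:noise}(2) now applies, and by Slutsky's lemma
$(\mu^n,X^n_0,W^n,Z^n)$ converges in law to $(\mu,X_0,W,0)$. By
\eqref{eq:representation} and the continuous mapping theorem, $X^n$
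converges in law in $\cC(\cH^{-r})$ to $\Phi(\cB[\mu],X_0,(W,0))$, which is
the solution of \eqref{eq:limit}. For $r'\geq r$, Lemma~\ref{lem:sobolev}
gives $\cB[\mu]\in\mathfrak B_{r'}$, so uniqueness in $\cC(\cH^{-r'})$ is
Lemma~\ref{lem:linear} with $q=r'$.
\end{proof}

\begin{rem}
The proof used only two properties of the graph: $\sqrt n\,\gep_n^2\to0$ and
$n^{-1/2}\sum_i|A_{ii}|\to0$. The theorem therefore holds for interaction
weights $\frac1n+A_{ij}$ given by any real matrices with these properties.
The first one holds as soon as the operator norm of $A$ is $o(n^{-1/4})$.
\end{rem}

\section{About local fluctuations}\label{sec:local}

We now prove Theorem~\ref{th:local} by running the same argument with
weights. Its hypotheses imply $np_n^2\geq n^{1/3}$ for large $n$. Define
$w^0,w^1,w^2\in\bbR^n$ by $w^0_i=1$ and $w^l_i=\xi_{li}/\sqrt{p_n}$ for
$l=1,2$. Note that $|w^l|_\infty\leq p_n^{-1/2}$.

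\begin{lemma}\label{lem:weights}
$\bbP_g$-almost surely, for all $l,m\in\{0,1,2\}$,
\[
G^n_{lm}:=\frac1n\sum_iw^l_iw^m_i\longrightarrow G_{lm},\qquad
\frac1{\sqrt n}\sum_{i,j}w^l_iA_{ij}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The first sum is an average of independent variables in $[0,1/p_n]$, whose
mean tends to $G_{lm}$. In the second, for $l=1,2$, the row $i=l$
contributes at most $p_n^{-1/2}\gep_n$, which tends to $0$ by
Lemma~\ref{lem:graph}. Given this row, the other terms are independent and
centred, and for $l=0$ all terms are. They are bounded by
$(np_n)^{-3/2}\leq1/(np_n^2)$, and their total variance is at most
$1/(np_n^2)$. For both sums, \eqref{eq:bernstein} bounds the probability of
a deviation of size $t$ by $2e^{-c(t)np_n^2}$ with $c(t)>0$, which is
summable.
\end{proof}

We fix a sequence of graphs that satisfies Lemmas~\ref{lem:graph}
and~\ref{lem:weights}, take $n$ large, and work under the quenched law
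$\sP$.

\subsection{Semimartingale decompositions}
For $w\in\bbR^n$ let $\bar w=\frac1n\sum_iw_i$, and let
$X^n[w]=(\eta^n[w],\hat\eta^n[w])$, where
\[
\eta^n_t[w]:=\frac1{\sqrt n}\sum_iw_i(\delta_{\theta^i_t}-\mu_t),\qquad
\hat\eta^n_t[w]:=\frac1{\sqrt n}\sum_{i,j}w_iA_{ij}\,
\delta_{(\theta^i_t,\theta^j_t)}.
\]
Then $X^n[w^0]=X^n$ and $\eta^n[w^l]=\zeta^{n,l}-D^{n,l}\mu$. Multiplying
the It\^o formulas in the proof of Proposition~\ref{prop:ito} by $w_i$
before summing, we find
\begin{equation}\label{eq:weighted}
\begin{aligned}
\dd\eta^n[w]&=\Big(\tfrac12\Delta\eta^n[w]+Q(\mu^n,\eta^n[w])
+\bar w\,Q(\eta^n,\mu)+\Theta^*\hat\eta^n[w]\Big)\dd t+\dd W^n[w],\\
\dd\hat\eta^n[w]&=\Big(\tfrac12\Delta\hat\eta^n[w]
+Q(\mu^n,\hat\eta^n[w])\Big)\dd t+\dd Z^n[w].
\end{aligned}
\end{equation}
Here $W^n[w]$ is $W^n$ with $\dd B^i$ replaced by $w_i\dd B^i$. The process
$Z^n[w]$ is \eqref{eq:Z} with $A$ replaced by $A^w:=(w_iA_{ij})$ in $v$ and
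in the last term, and with $h$ unchanged. The quantity \eqref{eq:eps} for
$A^w$ is at most $|w|_\infty\gep_n$. The estimates already made thus give
\begin{equation}\label{eq:weightedbounds}
\sE\norm{W^n[w]}_{T,1-r}^2\leq C|w|_2^2,\qquad
\sE\norm{Z^n[w]}_{T,1-r}^2\leq\frac{C|w|_\infty^2}{np_n^2}.
\end{equation}

\subsection{The initial condition}
Since the $\theta^i_0$ are i.i.d.,
\begin{equation}\label{eq:initbound}
\sE\norm{\eta^n_0[w]}_{-1}^2\leq C|w|_2^2.
\end{equation}
As $|w^l|_2^2=G^n_{ll}$ is bounded and $H^{-1}$ embeds compactly in
$H^{-r}$, the triple $(\eta^n_0[w^l])_l$ is tight in $H^{-r}(\bbT)^3$. For
smooth $f_l$, the variable $\sum_l\pair{\eta^n_0[w^l]}{f_l}$ is a sum of
independent centred terms of size $O((np_n)^{-1/2})$, with variance
$\sum_{l,m}G^n_{lm}\mathrm{Cov}_{\mu_0}(f_l,f_m)$. By Lindeberg's theorem,
$(\eta^n_0[w^l])_l$ converges in law to $(\zeta^l_0)_l$.

We next show that $\hat\eta^n_0[w]\to0$ for $w=w^l$. With $u^a$ as in the
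proof of Proposition~\ref{prop:ito}, taken at time $0$, let
\[
F:=\pair{\hat\eta^n_0[w]}{e_{(a,b)}}
=\frac1{\sqrt n}\sum_{i,j}A^w_{ij}\,u^a_iu^b_j.
\]
The variables $u^a_i$ and $u^b_j$ are independent for $i\neq j$, so
\[
|\sE F|\leq\frac1{\sqrt n}\Big|\sum_{i,j}A^w_{ij}\Big|
+\frac2{\sqrt n}\sum_i|A^w_{ii}|\leq o(1)+\frac2{\sqrt{np_n^3}}.
\]
Resampling $\theta^i_0$ changes $F$ by at most
\[
\frac2{\sqrt n}\Big(|(A^wu^b)_i|+|((A^w)^\top u^a)_i|+2|A^w_{ii}|\Big).
\]
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} bounds the variance by
half the sum over $i$ of the mean squares of these changes. Hence
$\mathrm{Var}\,F\leq Cp_n^{-1}(\gep_n^2+(np_n)^{-2})\to0$. Both estimates
are uniform in $(a,b)$, so $\sE\norm{\hat\eta^n_0[w^l]}_{-r}^2\to0$.

In particular $X^n_0$ converges in law, and Section~\ref{sec:global} gives
$\mu^n\to\mu$.

\subsection{Identification of the noise}
Take $w_i=w^l_iw^m_i$, so that $|w|_\infty\leq1/p_n$ and $\bar w=G^n_{lm}$.
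By \eqref{eq:ito} and \eqref{eq:weighted}, the pair
$n^{-1/2}(X^n,X^n[w])$ solves an equation of the form \eqref{eq:linear}
with $\norm{\cB}$ bounded. Its forcing term and its initial condition tend
to $0$ in probability. This follows from \eqref{eq:weightedbounds},
\eqref{eq:initbound} and the deterministic bound
\[
n^{-1/2}\norm{\hat\eta^n_0[w]}_{-r}\leq C|w|_\infty\gep_n
\leq C(np_n^3)^{-1/2}.
\]
By \eqref{eq:apriori}, $n^{-1/2}\eta^n[w]\to0$, which means that
\[
\frac1n\sum_iw^l_iw^m_i\,\delta_{\theta^i}\longrightarrow G_{lm}\,\mu
\qquad\text{in probability in }\cC(H^{-r}(\bbT)).
\]
The bracket of $W^n[w^l](f)$ and $W^n[w^m](g)$ is the time integral of the
left-hand side tested against $f'g'$. It therefore converges in probability
to $G_{lm}\int_0^t\pair{\mu_s}{f'g'}\dd s$, and it is Lipschitz in time with
constant $G^n_{lm}\norm{f'g'}_\infty$. These are the only two properties of
the brackets used in Lemma~\ref{lem:noise}. Its proof thus shows that
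$(W^n[w^l])_l$ converges in law to $(W^l)_l$, jointly with the initial
conditions, and that the two limits are independent.

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th:local}]
By \eqref{eq:weighted}, $(X^n[w^l])_{l=0,1,2}$ solves an equation of the
form \eqref{eq:linear}, whose operator depends continuously on
$(\mu^n,G^n_{01},G^n_{02})$. By \eqref{eq:weightedbounds},
$\sE\norm{Z^n[w^l]}_{T,1-r}^2\leq C/(np_n^3)\to0$. All the arguments of
$\Phi$ thus converge jointly in law, and so does the solution. In the limit,
the components on $\bbT^2$ solve linear equations with zero data, so they
vanish. The remaining equations are \eqref{eq:locallimit}. This proves (1).

The pair $(D^{n,1},D^{n,2})$ is a function of the graph, and converges in
law to $(D^1,D^2)$ by Lindeberg's theorem. The limit law in (1) does not
depend on the graph. Conditioning on the graph and using bounded
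convergence, we see that the two convergences hold jointly under
$\bbP\otimes\bP$, with independent limits. This proves (2).
\end{proof}

\appendix
\section{A Sobolev estimate}\label{app}

\begin{lemma}\label{lem:sobolev}
Let $q\geq0$. For $\nu\in H^{-q}(\bbT)$, $\hat\rho\in H^{-q}(\bbT^2)$ and
$\rho$ in either of these spaces,
\[
\norm{Q(\nu,\rho)}_{-q-1}\leq C\norm{\nu}_{-q}\norm{\rho}_{-q},\qquad
\norm{\Theta^*\hat\rho}_{-q-1}\leq C\norm{\hat\rho}_{-q}.
\]
\end{lemma}

\begin{proof}
Multiplication by $e_k$ shifts the Fourier coefficients, and
$1+|j+k|^2\leq2(1+|j|^2)(1+|k|^2)$. Hence
$\norm{e_k\rho}_{-q}\leq C(1+|k|^2)^{q/2}\norm{\rho}_{-q}$. Now
\[
\Gamma*\nu=\sum_{a,b}\gamma_{ab}\pair{\nu}{e_b}\,e_a,\qquad
|\pair{\nu}{e_b}|\leq(1+b^2)^{q/2}\norm{\nu}_{-q},
\]
and the coefficients $\gamma_{ab}$ of $\Gamma$ decay faster than any power.
So multiplication by $\Gamma*\nu$ has norm at most $C\norm{\nu}_{-q}$ on
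$H^{-q}$, and multiplication by $\Gamma$ is bounded on $H^{-q}(\bbT^2)$. A
derivative maps $H^{-q}$ boundedly into $H^{-q-1}$, which gives the first
estimate. For the second, $\Theta^*\hat\rho$ is minus the derivative of the
first marginal of $\Gamma\hat\rho$, and taking a marginal does not increase
$\norm{\cdot}_{-q}$.
\end{proof}

\end{document}
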